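\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\newtheorem*{alg}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\1}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Tail}{\mathsf{Tail}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Face}{\mathsf{Face}}
\newcommand{\Rd}{\operatorname{Rd}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Exact Simulation of the Extrema of L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

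\begin{abstract}
We construct an algorithm that samples exactly the position, the supremum and the time
of the supremum of a L\'evy process at a fixed time. It applies to L\'evy processes with
transition densities and calls only routines for their one-dimensional marginals. Under
two mild conditions, met by every process with a Brownian component, the number of calls
has exponential moments. For stable and tempered stable processes of index other than
one, and for variance gamma and normal inverse Gaussian processes, elementary operations
suffice and the expected running time is finite. The geometrically small error of the
stick-breaking approximation is thus replaced by no error. We also show that, in the
presence of a Brownian component, samples of the increments alone permit exact
simulation in finite time, and that for an arbitrary L\'evy process sampled by inversion
an almost sure error of $\epsilon$ costs $\O(\log(1/\epsilon))$.
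\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a real L\'evy process that is not compound Poisson with drift. Write
$\chi=(X_T,\ov X_T,\tau_T)$ for its position at a fixed time $T$, its supremum over
$[0,T]$ and the time of that supremum. Barrier and lookback prices, ruin probabilities
and drawdown statistics are all expectations of functions of $\chi$, and the law of
$\chi$ is rarely explicit. Gonz\'alez C\'azares, Mijatovi\'c and Uribe
Bravo~\cite{GMU22} introduced the stick-breaking approximation (SBA) $\chi_n$, built from
$n+1$ increments of $X$. They identified the law of its error and proved, under a moment
condition, that $\E|\chi-\chi_n|^p=\O(\eta_p^{-n})$ for $p\ge1$, with
$\eta_p\in[3/2,2]$.

The cost of the SBA grows without bound as the tolerance shrinks, and its error bounds
for discontinuous functions of $\chi$ assume regularity of the unknown law. Later work
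describes exact simulation of the joint law as unavailable~\cite{GM23,WR}. This leads to
the question: \emph{can the error be removed altogether at a finite expected cost?} We
show that it can. Subsection~\ref{subsec:contribution} presents the algorithm and the
main theorem, and Subsection~\ref{subsec:lit} relates them to earlier work.

\subsection{Contribution}\label{subsec:contribution}
Our contributions are (I) an exact sampler for $\chi$ whose cost has exponential tails
(Theorem~\ref{thm:main}) and (II) its implementation for general processes and for the
standard parametric models (Sections~\ref{sec:theory} and~\ref{sec:examples}). Here we
describe~(I).

By a linear time change we take $T=1$. As usual in exact simulation, arithmetic with real
numbers is assumed exact. Fix $\mu\in\R$ and let $F_t$ be the law of $X_t-\mu t$. The
reader may take $\mu=0$; other values serve only to remove the drift of a process of
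finite variation. Put
\[
\rho_\pm(t)=\P(\pm X_t>0),\qquad \Lambda_\pm=\int_0^1\rho_\pm(t)\,\frac{dt}{t}.
\]
We say that a routine \emph{samples a measure $m$ with envelope $q$} if it either fails
or returns a point, and the probability that it returns a point in a set $A$ is $m(A)/q$.
This is one round of rejection sampling. By discarding outputs, one can always increase
the envelope or restrict the measure to a smaller set. Distinct calls use independent
randomness.

\begin{asm}\label{asm:tail}
We are given $K\ge1$, $\gamma\in(0,1]$ and a function $r:(0,1]\to(0,\infty)$ such that
$r(t)/t^\gamma$ is nondecreasing and, if $\mu\ne0$, $r(t)\le|\mu|t/2$. For $t\in(0,1]$,
a routine $\Inc(t)$ samples $F_t$, and a routine $\Tail(t)$ samples the restriction of
$F_t$ to $\{|y|>r(t)\}$ with envelope $q(t)=Kt^\gamma$.
\end{asm}

\begin{asm}\label{asm:int}
For $t\in(0,1]$, a routine $\Int(t)$ returns a random bounded interval $I_t$, possibly a
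single point, such that a uniform point of $I_t$ has law $F_t$. Its length satisfies
$\P(|I_t|=0)\le q(t)$.
\end{asm}

\begin{asm}\label{asm:reg}
We know which of $\Lambda_+,\Lambda_-$ are finite. If $\Lambda_\pm<\infty$, we can
simulate a Poisson process on $(0,1]$ with some finite intensity $q_\pm(t)dt/t$, and a
routine samples the restriction of $F_t$ to $\{\pm(y+\mu t)>0\}$ with envelope
$q_\pm(t)$.
\end{asm}

These assumptions concern only the marginals of $X$. The first holds for \emph{every}
L\'evy process whose increments are sampled by inversion. The second holds for
\emph{every} L\'evy process with densities, given access to them
(Proposition~\ref{prop:general}). The third is automatic if $X$ has infinite variation,
since then $\Lambda_\pm=\infty$ by Rogozin's theorems~\cite[Thms~47.1 \&~47.2]{Sato}. It
also follows from Assumption~\ref{asm:tail} if $\mu\neq0$. Indeed, if $\mu>0$, say, then
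$y+\mu t<0$ forces $|y|>r(t)$, so we may take $q_-=q$, while $\rho_+\ge1-q$.

Let $\Pi$ be a Poisson process on $(0,1]\times\R$ with intensity $t^{-1}dt\,F_t(dy)$, and
define the independent vectors
\begin{equation}\label{eq:Z}
Z^\pm=(A^\pm,B^\pm)=\sum_{(t,y)\in\Pi\cap H^\pm}(t,y),
\qquad H^\pm=\{(t,y):\pm(y+\mu t)>0\}.
\end{equation}
On the event $\{A^++A^-<1\}$, the pairs $(t,y+\mu t)$ are distributed as the lengths and
heights of all but one of the faces of the concave majorant of $X$. This gives the outer
loop of the sampler (see Lemma~\ref{lem:poisson}).

\begin{alg}[ES-Alg]\leavevmode
\begin{enumerate}
\item Sample $Z^+$ and $Z^-$ independently by Half-Alg (Subsection~\ref{subsec:half}).
Repeat until $\ell=1-A^+-A^->0$.
\item Put $x^\pm=B^\pm+\mu A^\pm$ and $\xi=\Inc(\ell)+\mu\ell$. Return
\[
\big(x^++x^-+\xi,\ x^++\max\{\xi,0\},\ A^++\ell\1{\xi>0}\big).
\]
\end{enumerate}
\end{alg}

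The difficulty is that the sums in~\eqref{eq:Z} are typically infinite. Half-Alg goes
through $\Pi$ from long faces to short ones until it meets a point that is conditionally
uniform on a known rectangle. In law, adding such a point to the rest of the sum is the
same as rounding the rest to a randomly shifted grid. A rounded value is determined by a
sufficiently small box containing the unrounded one, and $\Tail$ lets us produce such
boxes after finitely many steps.

The \emph{cost} $\mathcal C$ of ES-Alg is the number of random variables it draws, a call
to one of the routines counting as one draw.

\begin{thm}\label{thm:main}
Let Assumptions~\ref{asm:tail}--\ref{asm:reg} hold.
\begin{itemize}
\item[(a)] ES-Alg terminates almost surely and its output has exactly the law of $\chi$.
\item[(b)] Suppose in addition that
\begin{itemize}
\item[(W)] for some $M\ge1$ and all $t$, either $|I_t|=0$ or $|I_t|\ge r(t^M)$;
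\item[(S)] $\liminf_{u\downarrow0}|\log u|^{-1}\int_u^1\rho_\pm(t)\,dt/t>0$ for each sign
with $\Lambda_\pm=\infty$.
\end{itemize}
Then $\E e^{\theta\mathcal C}<\infty$ for some $\theta>0$.
\end{itemize}
\end{thm}

The theorem needs no moments of $X$, no scaling property and no Wiener--Hopf factor.
Condition~(S) holds whenever $\rho_+(t)$ stays away from $0$ and $1$ as $t\downarrow0$.
Let $(\sigma^2,\nu,b)$ be the generating triplet of $X$ for the cutoff $\1{|x|<1}$, and
recall Orey's condition:
\begin{equation}\label{eq:orey}
\liminf_{u\downarrow0}u^{\alpha-2}\int_{(-u,u)}x^2\nu(dx)>0
\quad\text{for some }\alpha\in(0,2).
\end{equation}

\begin{cor}\label{cor:general}
Suppose that $\sigma\ne0$, or that~\eqref{eq:orey} holds and
$\liminf_{t\downarrow0}\rho_+(t)\rho_-(t)>0$. Then $\chi$ can be sampled exactly using a
number of evaluations of the densities and quantile functions of the marginals of $X$
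that has exponential moments.
\end{cor}

\subsection{Connections with existing literature}\label{subsec:lit}
Exact samplers for $\chi$ are classical for Brownian motion (see~\cite{Dev10}). The
closest results for infinite activity are~\cite{GMU19,GMU20}. The first samples the
supremum of a strictly stable process, as a single random variable, by coupling from the
past. The second gives approximations with almost sure error bounds, known as
$\varepsilon$-strong simulation, for weakly stable processes. Both rest on scaling, and
neither samples $\chi$ exactly. The exact samplers of Chi~\cite{Chi1,Chi2} concern the
first passage over a given boundary, for certain processes of bounded variation and
certain symmetric processes. The extensions~\cite{GM22,GM23} of the SBA and the Fourier
method of~\cite{BL} sample approximations of $\chi$. The debiased estimators
in~\cite{GMU22,GM23,WR} have the correct mean for suitable functions, but do not produce
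samples of $\chi$. To our knowledge, Theorem~\ref{thm:main} is new even for the pair
$(X_1,\ov X_1)$ of a two-sided stable process.

Several of our tools are borrowed. The description of the faces is due to Pitman and
Uribe Bravo~\cite{PUB}, who also give its Poissonian form at an exponential time. The
conditioning in Lemma~\ref{lem:poisson} goes back to Arratia, Barbour and
Tavar\'e~\cite{ABT}. Random rounding is Wilson's multishift coupling~\cite{Wilson}, and
the extraction of uniform components is Nummelin's splitting~\cite{Nummelin}. Sampling
finitely many exceptional events in advance is the record-breaker technique,
see~\cite{BCD}. The passage from $\varepsilon$-strong to exact simulation has been made
for diffusions in~\cite{BM,BZ}. The new steps are the reduction of $\chi$ to the two
independent sums~\eqref{eq:Z} as a means of sampling, the construction of a face whose
length and height are \emph{jointly} uniform from routines for the marginals
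(Lemma~\ref{lem:flat}), and the analysis of the cost.

\subsection{Organisation}
Section~\ref{sec:theory} treats general processes, Monte Carlo estimation and what can be
done with fewer routines. Section~\ref{sec:examples} treats the parametric models. All
proofs are in Section~\ref{sec:proofs}.

\section{Exact Monte Carlo: theory and applications}\label{sec:theory}

In this section $K_0\ge1$ denotes a known upper bound on
$b^2+\sigma^2+\int\min\{1,x^2\}\nu(dx)$.

\subsection{The routines for a general L\'evy process}

\begin{prop}\label{prop:general}
Take $\mu=0$, $r(t)=t^{1/4}$, $\gamma=1/4$ and $K$ sufficiently large.
\begin{itemize}
\item[(a)] Each of $\Inc(t)$ and $\Tail(t)$ can be implemented with one evaluation of the
quantile function of $X_t$. So can the last routine in Assumption~\ref{asm:reg}, for any
given $q_\pm\ge\rho_\pm$.
\item[(b)] If $X_t$ has a density for every $t>0$, then it has a lower semicontinuous one
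$p_t$. The routine $\Int(t)$ can be implemented with one call to $\Inc(t)$ and a.s.\
finitely many evaluations of $p_t$ and of its infimum over an interval.
\item[(c)] If $\sigma\ne0$ or~\eqref{eq:orey} holds, then $\Int(t)$ can be implemented
with one call to $\Inc(t)$ and two evaluations of $p_t$, in such a way that {\rm(W)}
holds.
\end{itemize}
\end{prop}

\subsection{Computational complexity}
Under the hypotheses of Theorem~\ref{thm:main}(b), let $g$ be any measurable function
with $\E[g(\chi)^2]<\infty$. The average of $g$ over independent runs of ES-Alg is
unbiased and obeys the classical central limit theorem. It attains mean squared error
$\epsilon^2$ at expected cost $\O(\epsilon^{-2})$. If a deterministic budget is required,
one may stop ES-Alg after $n$ draws and return $0$ if it has not finished. The result
$\widetilde\chi_n$ and the output $\chi$ of the full run satisfy
\[
\P(\widetilde\chi_n\ne\chi)\le\E[e^{\theta\mathcal C}]\,e^{-\theta n}.
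\]
This gives geometric convergence in total variation.

\subsubsection{Comparison}
Plain Monte Carlo with the SBA costs $\O(\epsilon^{-2}\log(1/\epsilon))$. Its multilevel
version reaches $\O(\epsilon^{-2})$ for Lipschitz, locally Lipschitz and barrier-type
functions, the last under a H\"older condition on the law of $\ov
X_1$~\cite[Sec.~2]{GMU22}. ES-Alg needs no levels and no regularity of $g$, and the same
samples serve for every $g$.

\subsection{Simulation with fewer routines}
The SBA calls only $\Inc$. With a Brownian component, that routine alone already allows
exact simulation.

\begin{thm}\label{thm:blackbox}
Fix $\sigma_0>0$ and $K_0\ge1$. There is an algorithm, depending only on $\sigma_0$ and
$K_0$, that accesses $X$ only through samples of its increments and has the following
property. For every L\'evy process with $|\sigma|\ge\sigma_0$ and
$b^2+\sigma^2+\int\min\{1,x^2\}\nu(dx)\le K_0$, it terminates a.s.\ and its output has the
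law of $\chi$.
\end{thm}

Without Assumptions~\ref{asm:int} and~\ref{asm:reg} we can still bound the error almost
surely. By Proposition~\ref{prop:general}(a), the next result covers every process
considered in~\cite{GMU22}, provided its increments are sampled by inversion.

\begin{thm}\label{thm:strong}
Let Assumption~\ref{asm:tail} hold with $\mu=0$. For $\epsilon\in(0,1/2)$ one can sample,
at expected cost $\O(\log(1/\epsilon))$, a vector $\chi^\epsilon$ that is coupled with a
copy of $\chi$ so that each coordinate of $\chi-\chi^\epsilon$ is a.s.\ at most
$\epsilon$ in absolute value.
\end{thm}

\subsubsection{Comparison}
Theorem~\ref{thm:strong} strengthens the $L^p$ bounds of~\cite[Thm~2]{GMU22} to
$L^\infty$ and drops the moment condition, at the same order of expected cost. For weakly
stable processes, almost sure bounds were obtained in~\cite{GMU20}.

Three limitations should be noted. We claim no finite expected cost in
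Theorem~\ref{thm:blackbox}, so the efficiency of ES-Alg does rely on more than a bare
sampler of increments. We also claim none when (S) fails, which can happen if $\rho_+(t)$
tends to $0$ so slowly that $\Lambda_+=\infty$. Finally, for processes with singular
marginals we obtain only Theorem~\ref{thm:strong}.

\section{Examples}\label{sec:examples}

For the usual models, neither quantile functions nor transition densities are needed. An
\emph{elementary operation} is a uniform draw, a comparison, an arithmetic operation, or
an evaluation of the integer part, $\exp$, $\log$, a trigonometric function or the Gamma
function.

\begin{prop}\label{prop:models}
Let $X$ be one of the following processes, with an arbitrary drift.
\begin{itemize}
\item[(i)] A stable or tempered stable (CGMY) process: $\sigma=0$ and the L\'evy density
is $c_\pm e^{-\lambda_\pm|x|}|x|^{-1-\alpha}$ on $\pm x>0$, with
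$\alpha\in(0,1)\cup(1,2)$, $\lambda_\pm\ge0$ and $c_\pm>0$. If $\alpha>1$, one of $c_\pm$
may vanish.
\item[(ii)] A variance gamma process, or any difference of two independent gamma
processes.
\item[(iii)] A normal inverse Gaussian (NIG) or symmetric Cauchy process.
\item[(iv)] The sum of a nondegenerate Brownian motion and finitely many independent
processes from {\rm(i)--(iii)}.
\end{itemize}
Then Assumptions~\ref{asm:tail}--\ref{asm:reg}, {\rm(W)} and {\rm(S)} hold, and ES-Alg
samples $\chi$ exactly in a finite expected number of elementary operations. The same is
true after adding an independent compound Poisson process whose jumps can be sampled at
finite expected cost.
\end{prop}

The routines are written out in Subsection~\ref{subsec:models}. Exact sampling of the
\emph{increments} of tempered stable processes of infinite variation is due to
Grabchak~\cite{Grabchak}; we include the short argument needed for small times. We have
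not optimised constants and report no numerical experiments.

\section{Proofs and technical results}\label{sec:proofs}

Since $X$ is not compound Poisson with drift, $F_t$ has no atoms for $t>0$. We put
$F_0=\delta_0$. The letter $C$ denotes constants that do not depend on $t$, $\epsilon$ or
the indices $j,k,n$. Assumption~\ref{asm:tail} implies that $r$ is increasing and
\begin{equation}\label{eq:r}
r(ut)\le u^\gamma r(t),\qquad u,t\in(0,1].
\end{equation}
The \emph{$j$-th block} is $\mathcal B_j=(2^{-j},2^{1-j}]$, for $j\ge1$. The points of
$\Pi$ with $t\in\mathcal B_j$ are a Poisson$(\log2)$ number of independent points with law
\begin{equation}\label{eq:blocklaw}
\1{t\in\mathcal B_j}\frac{dt}{t\log2}F_t(dy),
\end{equation}
and different blocks are independent.

\subsection{The Poisson representation of $\chi$}
Let $L_0=1$, $L_k=U_kL_{k-1}$ and $\ell_k=L_{k-1}-L_k$, where the $U_k$ are independent
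and uniform on $(0,1)$. Given these, let the $\xi_k$ be independent with the laws of
$X_{\ell_k}$. By~\cite[Thm~1]{PUB} (see also~\cite[Eq.~(1.1)]{GMU22}),
\begin{equation}\label{eq:SB}
\chi\overset{d}{=}\sum_{k\ge1}\big(\xi_k,\max\{\xi_k,0\},\ell_k\1{\xi_k>0}\big).
\end{equation}

\begin{lem}\label{lem:poisson}
The sums in~\eqref{eq:Z} converge absolutely. The event $\{A^++A^-<1\}$ has probability
$e^{-\gamma_E}>1/2$, where $\gamma_E$ is Euler's constant. If Step~1 of ES-Alg is supplied
with exact samples of $Z^\pm$, then the output has the law of $\chi$.
\end{lem}

\begin{proof}
The mean number of points of $\Pi$ with $|y|>r(t)$ is at most $K/\gamma$. The mean of
$\sum_\Pi(t+r(t))$ is at most $1+r(1)/\gamma$. This gives absolute convergence.

Let $\Pi_0$ be the set of first coordinates of $\Pi$. Its sum is $A^++A^-$, because a.s.\
no point has $y+\mu t=0$. Let $\Xi$ be a Poisson process on $(0,\infty)$ with intensity
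$e^{-t}dt/t$ and sum $\Sigma$. Then $\Sigma$ is standard exponential and independent of
$\Xi/\Sigma$, which is distributed as the set $\{\ell_k\}_{k\ge1}$~\cite[Ch.~9]{Kingman}.
By the exponential formula, the law of $\Pi_0$ has density
$e^{\Sigma-\gamma_E}\1{\Xi\subset(0,1]}$ with respect to that of $\Xi$, where we used
$\gamma_E=\int_0^1(1-e^{-t})dt/t-\int_1^\infty e^{-t}dt/t$. Hence, for measurable
$f\ge0$,
\[
\E\big[f(\Pi_0)\1{A^++A^-<1}\big]=e^{-\gamma_E}\int_0^1\E f(\{s\ell_k\}_{k\ge1})\,ds
=e^{-\gamma_E}\,\E f(\{\ell_k\}_{k\ge2}).
\]
Thus, given $A^++A^-<1$, the pair $(\ell,\Pi_0)$ is distributed as
$(\ell_1,\{\ell_k\}_{k\ge2})$. Given $\Pi_0$, the heights $y+\mu t$ are independent with
the laws of $X_t$. The last claim now follows from~\eqref{eq:SB}.
\end{proof}

\subsection{A face that is uniform on a rectangle}
The following procedure samples~\eqref{eq:blocklaw}. It sometimes declares its output
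\emph{flat}, and then also returns a rectangle contained in $H^+$.

\begin{alg}[$\Face(j)$]
Put $h=2^{-j}$.
\begin{enumerate}
\item Draw $t$ with density $1/(t\log2)$ on $(h,2h]$. Independently, draw $I=\Int(h)$ and
a uniform point $\eta$ of $I$. If $|I|=0$, return $(t,\eta+\Inc(t-h))$, not flat.
\item Put $\delta=h/m$, where $m\ge2$ is the least integer for which $q(\delta)\le1/2$ and
$r(\delta)\le h|I|$. Write $t=a+s$ with $a\in\{h,h+\delta,\dots,2h-\delta\}$ and
$s\in(0,\delta]$.
\item Draw $z=\Inc(a-h)$ and $\zeta=\Inc(s)$. Put $y=\eta+z+\zeta$ and define the interval
\[
J=\big\{v:\ [v-r(\delta),v+r(\delta)]\subset z+I,\ \ v+\mu u>0
\text{ for all }u\in[a,a+\delta]\big\}.
\]
\item Toss a coin with success probability $t/(4h\beta(s))$, where
$\beta(s)=F_s([-r(s),r(s)])$.
\item Return $(t,y)$. Declare it flat, with rectangle $(a,a+\delta]\times J$, if the coin
succeeds, $|\zeta|\le r(s)$, $y\in J$ and $|J|\ge h|I|$.
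\end{enumerate}
\end{alg}

Step~4 does not require the value of $\beta(s)$. Call $\Tail(s)$ with probability
$2q(s)\le1$, and count a success if it is called and does not fail. This is a coin with
probability $2(1-\beta(s))$. Draw $G$ with $\P(G=k)=2^{-k-1}$, $k\ge0$. Then $G$ such
coins all succeed with probability
\[
\sum_{k\ge0}2^{-k-1}\big(2(1-\beta(s))\big)^k=\frac1{2\beta(s)}.
\]
It remains to toss an independent coin with probability $t/(2h)$. In particular,
$\Face(j)$ costs at most $C+2G$.

\begin{lem}\label{lem:flat}
The point returned by $\Face(j)$ has law~\eqref{eq:blocklaw}. Given that it is flat and
given its rectangle, it is uniform on that rectangle. Moreover,
\begin{equation}\label{eq:flatprob}
\log2\cdot\P(\text{flat})\ge
\frac14\Big(\int_{\mathcal B_j}\rho_+(t)\frac{dt}t-3q(2h)-5h\Big).
\end{equation}
Under {\rm(W)}, there is an integer $M_1$, not depending on $j$, such that the sides of
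the rectangle satisfy $\delta\ge h^{M_1}$ and $|J|\ge r(h^{M_1})$.
\end{lem}

\begin{proof}
Given $(t,I,\eta)$, the quantity added to $\eta$ has law $F_{t-h}$, since
$F_{a-h}*F_s=F_{t-h}$. As $\eta$ has law $F_h$ and is independent of $t$, the first claim
follows.

Condition on $I$ with $|I|>0$. This fixes $\delta$, and $J$ becomes a function of $(a,z)$.
If $y\in J$ and $|\zeta|\le r(s)\le r(\delta)$, then $y-z-\zeta\in I$. So, for each $a$
and each $z$ with $|J|\ge h|I|$,
\begin{align*}
&\P(t\in a+ds,\ z\in dz,\ y\in dy,\ \text{flat}\mid I)\\
&\qquad=\frac{ds}{t\log2}\,F_{a-h}(dz)\,\frac{t}{4h\beta(s)}
\int_{[-r(s),r(s)]}F_s(d\zeta)\,\frac{\1{y\in J}\,dy}{|I|}
=F_{a-h}(dz)\,\frac{\1{y\in J}\,ds\,dy}{4h|I|\log2}.
\end{align*}
The density is constant in $(s,y)\in(0,\delta]\times J$, which proves uniformity.

Let $\P'$ be the law of the same experiment with $t$ uniform on $(h,2h]$, and let
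\[
\mathcal E=\{|I|>0,\ |\zeta|\le r(s),\ y\in J,\ |J|\ge h|I|\}.
\]
Since $\beta(s)\le1$, we have $\log2\cdot\P(\text{flat})\ge\P'(\mathcal E)/4$. Also
\[
\P'(y+\mu t>0)=\frac1h\int_{\mathcal B_j}\rho_+(t)\,dt
\ge\int_{\mathcal B_j}\rho_+(t)\frac{dt}t.
\]
If $y+\mu t>0$ and $\mathcal E$ fails, then one of the following five events occurs (the
last four within $\{|I|>0\}$). We bound their $\P'$-probabilities.
\begin{itemize}
\item $|I|=0$. This has probability at most $q(h)$.
\item $|\zeta|>r(s)$. This has probability at most $q(h)$.
\item $\eta$ is within $2r(\delta)$ of an endpoint of $I$. Given $I$, this has probability
at most $4r(\delta)/|I|\le4h$.
\item $0<y+\mu t\le|\mu|\delta$. This is impossible if $\mu=0$. Otherwise $\delta<t/2$
gives $|y|>|\mu|t/2\ge r(t)$, which has probability at most $q(2h)$.
\item $y\in J$ and $|J|<h|I|$. This has probability at most $h$, because $\eta$ is uniform
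on $I$ given $(t,I,z,\zeta)$.
\end{itemize}
Indeed, if $y+\mu t>0$ and none of the first four occurs, then $y\in J$. This
proves~\eqref{eq:flatprob}.

Under (W), inequality~\eqref{eq:r} gives $h|I|\ge h\,r(h^M)\ge r(h^{M+1/\gamma})$ whenever
$|I|>0$. This bounds $|J|$ from below. It also shows that $m=\lceil h/\delta_*\rceil$ is
admissible in Step~2, where $\delta_*=\min\{h/2,(2K)^{-1/\gamma},h^{M+1/\gamma}\}$. Hence
$\delta\ge\delta_*/2$. Since $h\le1/2$, any sufficiently large $M_1$ will do.
\end{proof}

\subsection{Sampling $Z^\pm$ and the proof of Theorem~\ref{thm:main}}\label{subsec:half}
To bound the part of $\Pi$ not yet generated, we need to control in advance the number of
points in every block.

\begin{lem}\label{lem:counts}
One can sample an integer $n_*$, at a cost with all exponential moments, and afterwards
any of the variables $N_1,N_2,\dots$ at unit cost, so that the following hold. The $N_j$
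are independent and Poisson$(\log2)$, we have $N_j\le j$ for all $j>n_*$, and
$\P(n_*>k)\le2^{-k}$.
\end{lem}

\begin{proof}
Draw a Poisson$(1)$ number of independent integers, each equal to $j\ge1$ with probability
$2^{-j}$. Let $n_*$ be the largest, or $0$ if there are none; then $\P(n_*>k)\le2^{-k}$.
The events $\{j\text{ is drawn}\}$ are independent, with probabilities
$\pi_j=1-\exp(-2^{-j})\ge2^{-j-1}$. Let $W_j$ be uniform on $(0,\pi_j)$ if $j$ is drawn,
and on $(\pi_j,1)$ otherwise. The $W_j$ are then independent and uniform on $(0,1)$. For
a Poisson$(\log2)$ variable $N$, put $N_j=\min\{k\ge0:\P(N>k)\le W_j\}$, which has the law
of $N$. Since
\[
\P(N>j)\le\frac{(\log2)^{j+1}}{(j+1)!}\le2^{-j-1}\le\pi_j,
\]
we have $N_j\le j$ whenever $j$ is not drawn.
\end{proof}

Define
\[
e(n)=(e_1(n),e_2(n))=\frac{n+1}{(1-2^{-\gamma})^2}\big(2^{-n},r(2^{-n})\big).
\]
Writing $j=n+1+i\le(n+1)(i+1)$ and using~\eqref{eq:r}, we get, in each coordinate,
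\begin{equation}\label{eq:e}
\sum_{j>n}j\,\big(2^{1-j},r(2^{1-j})\big)\le e(n).
\end{equation}

We state Half-Alg for $Z^+$. To sample $Z^-$, apply it to $-X$ and $-\mu$ and change the
sign of the second coordinate.

\begin{alg}[Half-Alg]
If $\Lambda_+<\infty$, simulate the Poisson process of Assumption~\ref{asm:reg} and call
the routine of that assumption at each of its points $t$. Return the sum of the pairs
$(t,y)$ from the calls that do not fail. If $\Lambda_+=\infty$, proceed as follows.
\begin{enumerate}
\item For $j=1,2,\dots$, call $\Face(j)$ a Poisson$(\log2)$ number of times. Stop after
the first block $n_0$ that contains a flat point. Let the rectangle of the first flat
point have lower left corner $c$ and sides $w_1,w_2$. Let $\Sigma_0$ be the sum of all the
other points generated that lie in $H^+$.
\item Simulate a Poisson process on $(0,2^{-n_0}]$ with intensity $q(t)dt/t$. At each of
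its points call $y=\Tail(t)$. Keep $(t,y)$ if the call does not fail and $(t,y)\in H^+$.
\item Draw $n_*$ as in Lemma~\ref{lem:counts}, and independent uniform variables $V_1,V_2$
on $(0,1)$. Define $\Rd:\R^2\to\R^2$ by
$\Rd(x)_i=w_i\big(V_i+\lceil x_i/w_i-V_i\rceil\big)$.
\item For $n=n_0+1,n_0+2,\dots$, draw $N_n$ points from~\eqref{eq:blocklaw} with $j=n$,
using $\Inc$. Keep those in $H^+$ with $|y|\le r(t)$. Let $R_n$ be the sum of all points
kept so far in Steps~2 and~4. If
\begin{equation}\label{eq:stop}
n\ge n_*\quad\text{and}\quad\Rd(R_n-e(n))=\Rd(R_n+e(n)),
\end{equation}
return $\Sigma_0+c+\Rd(R_n)$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Lemma~\ref{lem:poisson}, it suffices to show that Half-Alg terminates and returns a
copy of $Z^+$. If $\Lambda_+<\infty$, this is the marking theorem for Poisson processes.
Assume that $\Lambda_+=\infty$.

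\emph{Step~1 ends.} The number of flat points in block $j$ is Poisson, with mean given by
the left side of~\eqref{eq:flatprob}. The error terms in~\eqref{eq:flatprob} are summable
over $j$. Therefore
\begin{equation}\label{eq:n0}
\P(n_0>k)\le C\exp\Big(-\frac14\int_{2^{-k}}^1\rho_+(t)\frac{dt}t\Big),
\end{equation}
and $n_0<\infty$ a.s.

\emph{Step~4 ends.} For the analysis, let Step~4 generate points for ever. Condition on
Step~1. Steps~2 and~4 produce independent Poisson processes. Their intensities are the
restrictions of $t^{-1}dt\,F_t(dy)$ to the parts of $H^+\cap\{t\le2^{-n_0}\}$ where
$|y|>r(t)$ and where $|y|\le r(t)$, respectively. Let $R=\lim_nR_n$ be the sum of all
their points. For $n\ge n_*$, Lemma~\ref{lem:counts} and~\eqref{eq:e} give
$R_n-e(n)\le R\le R_n+e(n)$. Each coordinate of $\Rd$ is nondecreasing,
so~\eqref{eq:stop} implies that $\Rd(R_n)=\Rd(R)$.

The equality in~\eqref{eq:stop} can fail only if, for some $i$, the grid
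$w_i(V_i+\mathbb Z)$ meets a given interval of length $2e_i(n)$. Conditionally on
everything except $(V_1,V_2)$, this has probability at most
\begin{equation}\label{eq:fail}
2e_1(n)/w_1+2e_2(n)/w_2,
\end{equation}
which tends to $0$. Hence Half-Alg a.s.\ stops at a finite level $n_1$ and returns
$\Sigma_0+c+\Rd(R)$.

\emph{The output has the right law.} The blocks are independent and $n_0$ is a stopping
time for them. So the points in $H^+$ from Step~1, together with those kept in Steps~2
and~4, form a copy of $\Pi\cap H^+$. Thus $\Sigma_0+P+R$ is a copy of $Z^+$, where $P$ is
the first flat point. Whether a given call to $\Face$ produces the first flat point
depends on that call only through its flatness. By Lemma~\ref{lem:flat}, given
$(\Sigma_0,c,w_1,w_2,R)$, the vector $\Sigma_0+P+R$ is therefore uniform on
\[
\Sigma_0+c+R+[0,w_1]\times[0,w_2].
\]
For fixed $x$, the vector $\Rd(x)-x$ is uniform on $[0,w_1]\times[0,w_2]$. So
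$\Sigma_0+c+\Rd(R)$ has the same conditional law, and (a) follows.

(b) We first show that the cost of Half-Alg has an exponential tail. If
$\Lambda_+<\infty$, it is at most linear in a Poisson variable. Let $\Lambda_+=\infty$.
By~\eqref{eq:n0} and (S), $n_0$ has an exponential tail. On $\{n_0\le k\}$,
Lemma~\ref{lem:flat} gives $w_1\ge2^{-M_1k}$ and $w_2\ge r(2^{-M_1k})$. For
$n=(M_1+1)k$, the bound~\eqref{eq:fail} is then at most $Ck2^{-\gamma k}$,
by~\eqref{eq:r}. Hence
\[
\P\big(n_1>(M_1+1)k\big)\le\P(n_0>k)+2^{-k}+Ck2^{-\gamma k},
\]
so $n_1$ has an exponential tail.

Imagine that the randomness for both Step~1 and Step~4 is prepared in every block. The
cost of block $j$ is then at most a variable $\mathcal C_j$, equal to $C(1+N_j)$ plus a
Poisson$(\log2)$ sum of independent copies of $C+2G$. The $\mathcal C_j$ are independent
and identically distributed, with an exponential moment. By Chernoff's bound,
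$\P(\mathcal C_1+\dots+\mathcal C_n>C'n)\le e^{-n}$ for a suitable $C'$. So Steps~1 and~4
cost more than $C'n$ with probability at most $\P(n_1>n)+e^{-n}$. Step~2 involves a
Poisson number of calls with mean at most $K/\gamma$, and Step~3 is covered by
Lemma~\ref{lem:counts}. This proves the claim for Half-Alg.

Consequently the cost $\mathcal C'$ of one round of Step~1 of ES-Alg has an exponential
moment. Rounds are independent and identically distributed, and a round is rejected with
probability less than $1/2$. By dominated convergence,
$\varrho=\E[e^{\theta\mathcal C'};\text{rejected}]<1$ for small $\theta>0$. Then
$\E e^{\theta\mathcal C}\le e^\theta\,\E[e^{\theta\mathcal C'}]\sum_{k\ge0}\varrho^k
<\infty$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:general} and Corollary~\ref{cor:general}}
Two observations will be used repeatedly.

First, only small $t$ matter. Suppose that the routines are available for $t\le t_0$, and
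enlarge $K$ so that $q(t_0)\ge1$. For $t>t_0$, let $\Inc(t)$ add a bounded number of short
increments, obtain $\Tail(t)$ from $\Inc(t)$ by discarding outputs, and let $\Int(t)$
return the single point $\Inc(t)$.

Second, let $\xi$ have density $f$, and take disjoint intervals $I$ with constants
$0\le c_I\le\inf_If$. \emph{Splitting} means returning the interval $I$ that contains
$\xi$ with probability $c_I/f(\xi)$, and returning $\{\xi\}$ otherwise. Given that $I$ is
returned, $\xi$ is uniform on $I$. So a uniform point of the output has density $f$. The
same holds when $f$ is a conditional density given an auxiliary variable.

Removing the jumps of size at least $1$ and applying Chebyshev's inequality gives, for
$t\le1$,
\begin{equation}\label{eq:cheb}
\P(|X_t|>t^{1/4})\le t\,\nu(\{|x|\ge1\})
+t^{-1/2}\Big(b^2t^2+\sigma^2t+t\int_{(-1,1)}x^2\nu(dx)\Big)\le K_0\sqrt t.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
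(a) Let $u_0=K_0\sqrt t<1/2$. By~\eqref{eq:cheb}, $|F_t^{-1}(u)|\le r(t)$ for
$u\in(u_0,1-u_0)$. Draw $u$ uniformly from $(0,u_0)\cup(1-u_0,1)$, and return
$F_t^{-1}(u)$ if its modulus exceeds $r(t)$. This is $\Tail(t)$ with envelope $2u_0$. For
Assumption~\ref{asm:reg}, draw $u$ from the interval of length $\min\{1,q_\pm(t)\}$ at the
appropriate end of $(0,1)$, and return $F_t^{-1}(u)$ if it has the required sign.

(b) If $f$ is any density of $X_{t/2}$, then $p_t=f*f$ is the increasing limit of the
continuous functions $\min\{f,n\}*f$. Hence it is lower semicontinuous. Draw
$\xi=\Inc(t)$, and $v$ uniformly on $(0,p_t(\xi))$. Given $v$, the point $\xi$ is uniform
on $\{p_t>v\}$. By lower semicontinuity, this set is partitioned by the maximal dyadic
intervals $[k2^{-n},(k+1)2^{-n})$, $n\ge0$, on which $\inf p_t>v$. Return the one that
contains $\xi$, found by trying $n=0,1,\dots$ in turn. It is never a point.

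(c) Put $\alpha=2$ if $\sigma\neq0$. Since $1-\cos x\ge x^2/3$ for $|x|\le1$, there is
$c>0$ such that $|\E e^{iuX_t}|\le\exp(-ct|u|^\alpha)$ for all large $|u|$ and all $t$. By
Fourier inversion, $|p_t'|\le L=Ct^{-2/\alpha}$. Apply splitting on the grid of mesh
$w=t^{1+2/\alpha}$, with $c_I=\max\{p_t(x_I)-Lw,0\}$, where $x_I$ is the midpoint of $I$.
Then $0\le p_t-c_I\le2Lw$ on $I$. So a point is returned with probability at most
$\P(|X_t|>1)+4Lw=\O(\sqrt t)$. Condition (W) holds with $M=4+8/\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
If $\sigma\ne0$, then $X_t/\sqrt t$ converges in law to a centred Gaussian variable, so
$\rho_\pm(t)\to1/2$. In both cases, therefore, $\Lambda_\pm=\infty$ and (S) holds. Apply
Proposition~\ref{prop:general}(a),(c) and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:blackbox} and~\ref{thm:strong}}
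We use the Bernoulli factory theorem of Keane and O'Brien~\cite{KO}. Let
$\mathcal S\subset(0,1)$ be an interval and $f:\mathcal S\to(0,1)$ a continuous function
with $\min\{f(p),1-f(p)\}\ge\min\{p,1-p\}^n$ for some $n$. Then a single procedure turns
a.s.\ finitely many $p$-coins into an $f(p)$-coin, for every $p\in\mathcal S$. The
inequality is automatic if $\mathcal S$ is compact. Applying such factories to a
telescoping series for a density is an idea from~\cite{BZ}.

\begin{proof}[Proof of Theorem~\ref{thm:blackbox}]
Take $\mu=0$ and $r(t)=t^{1/4}$. Since $\Lambda_\pm=\infty$, by Theorem~\ref{thm:main}(a)
it suffices to build $\Tail(t)$ and $\Int(t)$ from $\Inc(t)$ when $q_0=2K_0\sqrt t<1$.

By~\eqref{eq:cheb}, $p=\P(|X_t|>r(t))$ lies in $(0,q_0/2]$. Use a factory to toss a
$(p/q_0)$-coin. If it succeeds, call $\Inc(t)$ until the modulus of the result exceeds
$r(t)$; otherwise fail. This is $\Tail(t)$ with envelope $q_0$.

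The density $p_t$ is the convolution of a Gaussian density of variance $\sigma^2t$ with a
law that gives mass at least $1/2$ to $[-1,1]$, again by~\eqref{eq:cheb}. So $p_t$ is
Lipschitz with constant $L=1+(\sigma_0^2t)^{-1}$, and
\[
p_t\ge m=\tfrac12(2\pi K_0t)^{-1/2}\exp\big(-2/(\sigma_0^2t)\big)\quad\text{on }[-1,1].
\]
Fix $x\in[-1,1]$. Put $a_k=2^k\P(x\le X_t\le x+2^{-k})$ for $k\ge0$, $a_{-1}=0$ and
$d_k=a_k-a_{k-1}$. Then $p_t(x)=\sum_{k\ge0}d_k$ and $|d_k|\le2L2^{-k}$; in particular,
$p_t(x)\le4L$. Also, $d_k$ is the mean of an explicit function of $X_t$ bounded by $2^k$.
So one increment yields a coin with probability $1/2+2^{-k-2}d_k\in[1/4,3/4]$. A factory
for an affine function converts it into a coin with probability
$1/2+2^kd_k/(8L)\in[1/4,3/4]$. Choosing $k$ with probability $2^{-k-1}$ gives a coin with
probability $1/2+p_t(x)/(16L)$. A further factory gives an $f(p_t(x))$-coin for any
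continuous $f:[m,4L]\to(0,1)$.

Partition $[-1,1]$ into intervals $I$ of length at most $tm/(2L)$, with midpoints $x_I$.
For $\xi\in I$, the ratio $\varrho=p_t(x_I)/p_t(\xi)$ lies in $[1-t/2,1+t/2]$. The product
of coins with probabilities $p_t(x_I)/(8L)$ and $m/(2p_t(\xi))$ has probability
$m\varrho/(16L)$. One more factory converts it into a coin with probability
$(1-t)\varrho$, which stays in a compact subset of $(0,1)$. We can therefore carry out
splitting with $c_I=(1-t)p_t(x_I)$. It returns a point with probability at most
$\P(|X_t|>1)+2t=\O(\sqrt t)$. All the constants used depend only on $\sigma_0$, $K_0$ and
$t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
We construct the variables in~\eqref{eq:SB}. The set $\{L_k\}_{k\ge1}$ is a Poisson
process on $(0,1)$ with intensity $dt/t$. Mark each of its points $t$ independently with
probability $\pi(t)=\min\{1,2q(t)\}$. The marked points form a Poisson process of finite
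intensity, which we simulate at the start. The unmarked points are generated block by
block, by drawing $N_j$ candidates as in Lemma~\ref{lem:counts} and keeping each with
probability $1-\pi(t)$.

Say that the stick $\ell=\ell_{k+1}$ \emph{hangs from} $t=L_k$; note that $\ell\le t$. If
$2q(t)\ge1$, which includes $t=L_0$, let its height be $\Inc(\ell)$. Suppose that
$2q(t)<1$. If $t$ is marked, call $\Tail(\ell)$ with probability $q(\ell)/(2q(t))$, and
use the result as the height if there is one. In every other case, call $\Inc(\ell)$ until
the result lies in $[-r(\ell),r(\ell)]$; this takes at most two calls on average. Given
$(L_k)_{k\ge0}$ but not the marks, $\Tail(\ell)$ is called with probability $q(\ell)$.
Hence the heights are conditionally independent with laws $F_{\ell}$, and the full
series~\eqref{eq:SB} is a copy of $\chi$.

Let $n\ge\max\{n_*,1\}$ be the least integer such that $e_1(n),e_2(n)\le\epsilon$ and no
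marked point lies in $(0,2^{-n}]$. Let $\chi^\epsilon$ be the part of~\eqref{eq:SB} from
the sticks that hang from points above $2^{-n}$. Every omitted stick hangs from an
unmarked point in a block $j>n$. There are at most $j$ such sticks for block $j$, each
with length at most $2^{1-j}$ and absolute height at most $r(2^{1-j})$. The error bound
follows from~\eqref{eq:e}.

To compute $\chi^\epsilon$ we visit blocks up to the first one, $n'>n$, that contains a
point. The interval $(2^{-2k},2^{-k}]$ contains no point with probability $2^{-k}$. So,
for $k\ge C\log(1/\epsilon)$,
\[
\P(n'>2k)\le\P(n>k)+2^{-k}\le C2^{-\gamma k}.
\]
By the Cauchy--Schwarz inequality,
$\E\sum_{j\le n'}(1+N_j)\le C\sum_j\P(n'\ge j)^{1/2}=\O(\log(1/\epsilon))$. The marked
points add a bounded expected cost.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:models}}\label{subsec:models}
We first give routines for the building blocks, for small $t$. Each uses a bounded
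expected number of elementary operations. The exponent $\gamma$ may always be decreased
and $K$ increased.

\subsubsection*{Sums}
Let two independent variables have tail routines with thresholds $r_1,r_2$ and envelopes
$q_1,q_2$. With probability $q_1/(q_1+q_2)$, draw $y_1$ by $\Tail$ and $y_2$ by $\Inc$.
Otherwise draw $y_2$ by $\Tail$ and $y_1$ by $\Inc$, and fail if $|y_1|>r_1$. This samples
the joint law restricted to $\{|y_1|>r_1\}\cup\{|y_2|>r_2\}$ with envelope $q_1+q_2$. It
therefore yields $\Tail$ for the sum, with threshold $r_1+r_2$. For $\Int$, shift an
interval for one summand by a sample of the other. A drift $bt$ has threshold $|b|t$ and
nothing to sample. A compound Poisson process of rate $\lambda$ has threshold $0$ and
envelope $\lambda t$: condition it to jump at least once.

\subsubsection*{One-sided tempered stable processes and Brownian motion}
Let $\alpha\in(0,1)\cup(1,2]$ and $\kappa=1-1/\alpha$. Let $\Phi$ be uniform on $(0,\pi)$
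and $E$ an independent standard exponential variable. By~\cite{CMS},
\[
S=t^{1/\alpha}\psi(\Phi)E^\kappa,\qquad
\psi(\phi)=\sgn(1-\alpha)\,
\frac{\sin(\alpha\phi)\,\big(\sin(|1-\alpha|\phi)\big)^{-\kappa}}{(\sin\phi)^{1/\alpha}},
\]
is stable, with $\E e^{-\lambda S}=\exp(\sgn(\alpha-1)t\lambda^\alpha)$ for $\lambda\ge0$.
It is Gaussian if $\alpha=2$. The function $\psi$ is bounded below, is positive if
$\alpha<1$, and satisfies $|\psi(\phi)|\le C(\pi-\phi)^{-1/\alpha}$.

Tempering multiplies the law of $(\Phi,E)$ by $e^{-\lambda S}/\E e^{-\lambda S}$. For
small $t$ this factor is at most $2e^{E/2}$, since $S>0$ if $\alpha<1$ and
$E^\kappa\le1+E$ if $\alpha>1$. Let $\Q$ be the law under which $\Phi$ is uniform and $E$
is an independent exponential variable of mean $2$. The tempered law thus has an explicit
density, at most $4$, with respect to $\Q$. Rejection from $\Q$ gives $\Inc$.

Take the threshold $ct^p$, with any $c>0$ and $0<p<1/\alpha$, and put
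$\varepsilon=(1/\alpha-p)/2$. The event $\{|S|>ct^p\}$ is contained in
\[
\mathcal R=\{\pi-\Phi<Ct^{\alpha\varepsilon}\}\cup\{E^\kappa>ct^{-\varepsilon}\}.
\]
This is a union of two rectangles, and $\Q(\mathcal R)$ is explicit and at most a constant
times a positive power of $t$. One round of rejection from $\Q(\,\cdot\mid\mathcal R)$
gives $\Tail$ with envelope $4\Q(\mathcal R)$.

Under the tempered law and given $\Phi$, the variable $S$ has density
\[
f(y)\propto|y|^{1/\kappa-1}\exp\big(-|y/s|^{1/\kappa}-\lambda y\big)\1{y/s>0},
\qquad s=t^{1/\alpha}\psi(\Phi).
\]
It is unimodal: for $\alpha>1$ it is log-concave, and for $\alpha<1$ the function
$y(\log f)'(y)$ is decreasing. Its infimum over an interval is therefore the smaller of
the two endpoint values. Apply splitting on the grid of mesh $t^{3+1/\alpha}$, with
$c_I=\inf_If$. Stable densities are bounded, so the event
\begin{equation}\label{eq:typical}
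\{E\le1/t,\ |S|\ge t^{1+1/\alpha}\}
\end{equation}
fails with probability $\O(t)$ under $\Q$, and hence under the tempered law. On this
event, $|(\log f)'|\le Ct^{-2-1/\alpha}$ throughout the cell that contains $S$, so
$c_I/f(S)\ge1-Ct$. This gives $\Int$, returning a point with probability $\O(t)$.

\subsubsection*{Gamma processes}
Let $F_t$ be the gamma law with shape $ct\le1$ and rate $\lambda$. Uniformly fast versions
of $\Inc$ are classical~\cite[Ch.~IX]{Dev86}. The density is at most
$Ct(y^{-1}\1{y\le1}+e^{-\lambda y}\1{y>1})$. For the threshold $c'\exp(-t^{-1/2})$, with
$c'\in(0,1]$, rejection from this bound gives $\Tail$ with envelope $\O(\sqrt t)$. The
density is decreasing. Splitting on the grid of mesh $w=\exp(-t^{-2})$, with
$c_I=\inf_If$, therefore returns a point with probability at most
$F_t([0,w])\le(\lambda w)^{ct}/\Gamma(1+ct)=\O(e^{-c/t})$.

\subsubsection*{NIG and Cauchy processes}
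Here $X_t$ has the law of $c_1t+c_2S+c_3\sqrt{S/t}\,B_t$ with $c_3>0$. The variable $S$ is
as above with $\alpha=1/2$ and $\lambda\ge0$, and $B$ is an independent Brownian motion.
If $S\le t$ and $|B_t|\le t^{1/4}$, then $|X_t|\le Ct^{1/4}$. The construction for sums,
applied to the pair $(S,B_t)$, thus gives $\Tail$ with threshold $Ct^{1/4}$. For $\Int$,
draw $S$ and take the affine image of an interval for $B_t$. Replace it by a uniform point
of itself if $S<t^3$, which has probability $\O(t)$ by~\eqref{eq:typical}. Intervals that
are not points then have length at least a constant times $t^{9/2}$.

\begin{proof}[Proof of Proposition~\ref{prop:models}]
In case (i) with $\alpha>1$ and in cases (iii) and (iv), take $\mu=0$ and $r(t)=Ct^{1/4}$.
In the remaining cases, let $\mu$ be the natural drift of $X$. Put $c_0=1$ if $\mu=0$ and
$c_0=\min\{1,|\mu|/2\}$ otherwise. Take $r(t)=c_0t$ in case (i) with $\alpha<1$, and
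$r(t)=c_0\exp(-t^{-1/2})\le c_0t$ in case (ii). In every case $r(t)/t^\gamma$ is
nondecreasing for $\gamma\le1/4$. The constructions above give
Assumptions~\ref{asm:tail} and~\ref{asm:int}; in case (iv) we take the intervals from the
Brownian summand.

In case (ii), condition (W) holds with $M=4$. In the other cases, $r$ is a multiple of a
power of $t$, and the intervals that are not points have length at least a multiple of a
power of $t$. As only $t\le t_0<1$ matter, (W) holds for large $M$.

If $\mu\ne0$, Assumption~\ref{asm:reg} holds as explained in
Subsection~\ref{subsec:contribution}. So does (S), since $\rho_\pm(t)\to1$ for the sign of
$\mu$. If $\mu=0$, we claim that $\rho_+(t)$ has a limit in $(0,1)$, which gives both
conditions. In cases (i), (iii) and (iv), the variables $X_t/t^{1/\alpha}$, $X_t/t$ and
$X_t/\sqrt t$ converge in law to a stable, a Cauchy and a Gaussian variable, respectively.
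Each limit has a density and charges both half-lines. In case (ii), the $t$-th powers of
the two gamma variables converge in law to positive powers of independent uniform
variables, which proves the claim there too. A compound Poisson summand changes
$\rho_\pm(t)$ only by $\O(t)$.

Theorem~\ref{thm:main} now gives $\E\mathcal C<\infty$. Each draw takes a conditionally
bounded expected number of elementary operations. So does the work between draws, because
$r$ has an elementary inverse and the integer $m$ in $\Face$ is therefore explicit. The
one exception is the inversion defining $N_j$, which takes $\O(1+N_j)$ operations and is
absorbed by the $N_j$ draws that follow it. The expected total is thus finite.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e, \emph{The Poisson--Dirichlet
distribution and the scale-invariant Poisson process}, Combin. Probab. Comput. 8 (1999).
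\bibitem{BCD} J. Blanchet, X. Chen and J. Dong, \emph{$\varepsilon$-strong simulation for
multidimensional stochastic differential equations via rough path analysis}, Ann. Appl.
Probab. 27 (2017).
\bibitem{BM} J. Blanchet and K. Murthy, \emph{Exact simulation of multidimensional
reflected Brownian motion}, J. Appl. Probab. 55 (2018).
\bibitem{BZ} J. Blanchet and F. Zhang, \emph{Exact simulation for multivariate It\^o
diffusions}, arXiv:1706.05124.
\bibitem{BL} S. Boyarchenko and S. Levendorski\u{\i}, \emph{Simulation of a L\'evy process,
its extremum, and hitting time of the extremum via characteristic functions},
arXiv:2312.03929.
\bibitem{CMS} J. M. Chambers, C. L. Mallows and B. W. Stuck, \emph{A method for simulating
stable random variables}, J. Amer. Statist. Assoc. 71 (1976).
\bibitem{Chi1} Z. Chi, \emph{On exact sampling of the first passage event of L\'evy process
with infinite L\'evy measure and bounded variation}, arXiv:1207.2495.
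\bibitem{Chi2} Z. Chi, \emph{Exact sampling of first passage event of certain symmetric
L\'evy processes with unbounded variation}, arXiv:1606.06411.
\bibitem{Dev86} L. Devroye, \emph{Non-Uniform Random Variate Generation}, Springer, 1986.
\bibitem{Dev10} L. Devroye, \emph{On exact simulation algorithms for some distributions
related to Brownian motion and Brownian meanders}, in Recent Developments in Applied
Probability and Statistics, Physica, 2010.
\bibitem{GM22} J. Gonz\'alez C\'azares and A. Mijatovi\'c, \emph{Simulation of the drawdown
and its duration in L\'evy models via stick-breaking Gaussian approximation},
arXiv:2011.06618.
\bibitem{GM23} J. Gonz\'alez C\'azares and A. Mijatovi\'c, \emph{Monte Carlo algorithm for
the extrema of tempered stable processes}, arXiv:2103.15310.
\bibitem{GMU19} J. Gonz\'alez C\'azares, A. Mijatovi\'c and G. Uribe Bravo, \emph{Exact
simulation of the extrema of stable processes}, Adv. Appl. Probab. 51 (2019),
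arXiv:1806.01870.
\bibitem{GMU20} J. Gonz\'alez C\'azares, A. Mijatovi\'c and G. Uribe Bravo,
\emph{$\varepsilon$-strong simulation of the convex minorants of stable processes and
meanders}, Electron. J. Probab. 25 (2020), arXiv:1910.13273.
\bibitem{GMU22} J. Gonz\'alez C\'azares, A. Mijatovi\'c and G. Uribe Bravo,
\emph{Geometrically convergent simulation of the extrema of L\'evy processes}, Math. Oper.
Res. 47 (2022), arXiv:1810.11039.
\bibitem{Grabchak} M. Grabchak, \emph{Exact simulation from tempered stable distributions
with infinite variation ($\alpha\ge1$)}, arXiv:2604.17732.
\bibitem{KO} M. S. Keane and G. L. O'Brien, \emph{A Bernoulli factory}, ACM Trans. Model.
Comput. Simul. 4 (1994).
\bibitem{Kingman} J. F. C. Kingman, \emph{Poisson Processes}, Oxford University Press,
1993.
\bibitem{Nummelin} E. Nummelin, \emph{A splitting technique for Harris recurrent Markov
chains}, Z. Wahrsch. Verw. Gebiete 43 (1978).
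\bibitem{PUB} J. Pitman and G. Uribe Bravo, \emph{The convex minorant of a L\'evy process},
Ann. Probab. 40 (2012).
\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions},
Cambridge University Press, 2013.
\bibitem{WR} X. Wang and C.-H. Rhee, \emph{Strongly efficient rare-event simulation for
regularly varying L\'evy processes with infinite activities}, arXiv:2309.13820.
\bibitem{Wilson} D. B. Wilson, \emph{Layered multishift coupling for use in perfect
sampling algorithms (with a primer on CFTP)}, arXiv:math/9912225.
\end{thebibliography}
\end{document}
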